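\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
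\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Congruences for meromorphic Hilbert and Siegel modular forms]
{Atkin--Swinnerton-Dyer congruences for meromorphic Hilbert and Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove congruences of Atkin and Swinnerton-Dyer type for the Fourier coefficients of meromorphic Hilbert and Siegel modular forms, with no condition on the polar divisor. The recursions come from the action of Frobenius on the cohomology of the complement of the poles. We also prove a converse, which determines all such recursions up to a bounded loss in the modulus. For Hilbert modular forms with a simple pole along the diagonal, the recursions involve the Hecke eigenvalues of the residue.
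\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

In \cite{ASD} Atkin and Swinnerton-Dyer observed that suitable cusp forms $\sum a(n)q^n$ of weight $k$ for noncongruence subgroups obey a $p$-adic version of the Hecke recursion. In the simplest case it reads
\[
a(p^sn)-A_p\,a(p^{s-1}n)+p^{k-1}a(p^{s-2}n)\equiv 0 \pmod{p^{(k-1)s}}.
\]
Scholl \cite{Scholl85} proved general congruences of this kind, and Kazalicki and Scholl \cite{KS} allowed poles at the cusps. Forms with poles in the upper half-plane $\HH$ lack a Hecke theory even in level one, since Hecke operators move the poles. Congruences for them were conjectured, and in part proved, by Zhang \cite{Zhang}. General results were obtained by Allen, Long, and Saad \cite{ALS} and by Bordignon \cite{Bordignon}, see also \cite{BGKMR}.

All of these results concern modular curves. In several variables, Depouilly \cite{Depouilly} proved divisibility properties for a special family of meromorphic Hilbert modular forms arising from theta lifts, but to our knowledge no recursion was known for a general meromorphic form. In this paper we solve this problem for Hilbert and Siegel modular forms of parallel cohomological weight. The polar divisor may be singular, may pass through the cusps, and need not be a special cycle.

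Let $F$ be a totally real field of degree $d$ with different $\mathfrak{d}$. Let $f=h_1/h$ be a quotient of holomorphic Hilbert modular forms for $\SL_2(\calO_F)$ with rational Fourier coefficients, and let $k\geq2$ be its weight. Far out along a generic ray of imaginary parts, $f$ has an expansion
\[
f(z)=\sum_{\nu\in\mathfrak{d}^{-1}}a(\nu)e^{2\pi i\tr(\nu z)}.
\]
It may depend on the ray, and our results hold for every choice. For a prime $p$ and a polynomial $P(X)=\sum_iA_iX^i$ we put
\begin{equation}\label{eq:aP}
a_P(\nu)=\sum_iA_i\,a(p^i\nu).
\end{equation}

\begin{Theorem}\label{thm:intro}
There is an integer $e$ with the following property. For all but finitely many primes $p$ there is a monic polynomial $P_p\in\Z[X]$ of degree $e$, whose roots are Weil numbers, such that
\begin{equation}\label{eq:ASD}
a_{P_p}(p^s\nu)\equiv0\pmod{p^{(k-1)s}}
\end{equation}
for all $s\geq0$ and all $\nu\in\mathfrak{d}^{-1}$.
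\end{Theorem}

From Section~\ref{sec:forms} on we treat arbitrary congruence subgroups of $\Sp_{2g}(F)$ and weights $k\geq g+1$. The modulus is then $p^{(k-g)s}$, and the next two theorems hold with $k-g$ in place of $k-1$.

To describe the polynomials, we may assume that $h$ is a cusp form. Let $Y$ be the Hilbert modular variety of a torsion-free level and let $Y_h$ be the locus where $h\neq0$. Then $f$ has a class $[f]$ in a finite-dimensional space $H(Y_h)$, the middle de Rham cohomology of $Y_h$ with coefficients in the local system of weight $k$. For large $p$ the space $H(Y_h)\otimes\Q_p$ carries a Frobenius $\phi$. We put $\Psi=p^{d(k-1)}\phi^{-1}$, and we call the $p$-adic valuations of the eigenvalues of $\Psi$ the \emph{slopes}.

\begin{Theorem}[Theorem~\ref{thm:main}]\label{thm:intromain}
For all but finitely many $p$, the congruence \eqref{eq:ASD} holds for every $P_p\in\Z_p[X]$ with $P_p(\Psi)[f]=0$, in particular for the characteristic polynomial of $\Psi$.
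\end{Theorem}

The slopes can be as large as $d(k-1)$, while the modulus grows at the rate $k-1$. So for $d>1$ the congruences cannot see all of the cohomology. Our second result shows that they see exactly the slopes below $k-1$.

\begin{Theorem}[Theorem~\ref{thm:converse}]\label{thm:introconverse}
For all but finitely many $p$, all $P\in\Q_p[X]$, and all $0<r\leq k-1$, the following are equivalent.
\begin{enumerate}
\item There is a constant $c$ with $v_p(a_P(p^s\nu))\geq rs-c$ for all $s\geq 0$ and all $\nu$.
\item The class $P(\Psi)[f]$ has only slopes $\geq r$.
\end{enumerate}
\end{Theorem}

Thus the polynomials which satisfy \eqref{eq:ASD} up to a bounded loss form an ideal, generated by the part of slope $<k-1$ of the minimal polynomial of $\Psi$ on $[f]$. For $P=1$ the theorem is a cohomological criterion for the divisibility of the coefficients by powers of $p$.

The poles contribute to the recursion through their residues. We work out one case. Let $Q_p$ be the characteristic polynomial of $\Psi$ on $H(Y)\otimes\Q_p$, which does not depend on $f$.

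\begin{Theorem}\label{thm:diagonal}
Let $F$ be real quadratic. Suppose that the only poles of $f$ are simple poles along the translates of the diagonal, and that $(z_1-z_2)f|_{z_1=z_2}$ is a non-zero multiple of a normalized eigenform $G=\sum c(n)q^n\in S_{2k-2}(\SL_2(\Z))$. Then for all but finitely many $p$ the congruence \eqref{eq:ASD} holds with
\[
P_p(X)=\big(X^2-c(p)X+p^{2k-3}\big)\,Q_p(X).
\]
Conversely, every polynomial satisfying \eqref{eq:ASD} vanishes at the roots of least valuation of the quadratic factor.
\end{Theorem}

For example, let $F=\Q(\sqrt5)$ and let $s_5,s_6$ be Gundlach's cusp forms of weights $5$ and $6$, see \cite{Bruinier}. The divisor of $s_5$ is the orbit of the diagonal, and $s_6(z,z)=2\Delta(z)$. Hence the theorem applies to $f=s_6^2/s_5$. The quadratic factor is Ramanujan's polynomial $X^2-\tau(p)X+p^{11}$, and the modulus is $p^{6s}$.

The proofs of Theorems~\ref{thm:intromain} and~\ref{thm:introconverse} have four steps.
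\begin{enumerate}
\item We construct a differential operator $\pi$ which replaces a differential form of top degree by a cohomologous modular form.
\item Let $\psi$ be the trace of an \emph{arbitrary} lift of Frobenius. We show that $\pi\psi$ multiplies the primitive of an exact form by $p^{k-1}$, up to an integral operator.
\item For the canonical lift on the ordinary locus, $\pi\psi$ acts on modular forms as $U_p$. An integral structure on cohomology shows that $P_p(U_p)f$ has an integral primitive. This gives the congruence.
\item For an overconvergent lift on all of $Y_h$, the operator $\pi\psi$ is completely continuous. Together with (2), this shows that a non-zero class of slope $<k-1$ stays non-zero on the ordinary locus. This gives the converse, and it requires no information on how the poles meet the non-ordinary locus.
\end{enumerate}

The general strategy of comparing Frobenius on cohomology with Frobenius on expansions is that of Scholl \cite{Scholl85} and Katz \cite{Katz85}. For trivial coefficients, where the modulus is $p^s$, Theorem~\ref{thm:intromain} is close to \cite{Katz85} and to work of Stienstra \cite{Stienstra}. Higher moduli for expansions of rational functions appear in the work of Beukers and Vlasenko \cite{BV}. The operator $\pi$ is the top-degree part of the dual BGG construction \cite[Chapter~VI]{FC}. The principle that exact forms have large slope is due to Coleman \cite{Coleman}, and it was used for Hilbert modular forms by Tian and Xiao \cite{TX}. The compactness argument goes back to Dwork and Monsky \cite{Monsky}.

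\subsection*{Outlook}
We do not make the finite set of excluded primes explicit, and we do not optimize the constant term in the exponent of the modulus. For modular curves, \cite{ALS} is more precise on both points. We expect the method to apply to vector-valued weights and to orthogonal groups of signature $(2,n)$, but we do not treat these cases.

\subsection*{Outline of the paper}
Section~\ref{sec:forms} sets up meromorphic modular forms and their expansions. The operator $\pi$ is constructed in Section~\ref{sec:projection}, and its interaction with Frobenius is studied in Section~\ref{sec:trace}. Section~\ref{sec:cohomology} contains the two cohomological results needed in steps (3) and (4). The theorems above are proved in Section~\ref{sec:congruences}.

\section{Meromorphic modular forms and their expansions}\label{sec:forms}

Let $F$ be totally real of degree $d$, and let $g\geq1$ and $k\geq g+1$. We put
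\[
\delta=dg(g+1)/2,\qquad m=k-g-1,\qquad w=dgm,\qquad n=\delta+w.
\]

\subsection{Fourier expansions}
For a fractional ideal $\frakb$ and an integer $N\geq5$, let $\Gamma$ be the group of matrices in $\Sp_{2g}(F)$ whose diagonal blocks lie in $1+NM_g(\calO_F)$, whose upper right block lies in $M_g(\frakb)$, and whose lower left block lies in $M_g(N\frakb^{-1})$. This group is torsion-free, and every congruence subgroup contains a group of this shape. A holomorphic modular form of parallel weight for $\Gamma$ on the product $\HH_g^d$ of Siegel half-spaces is a series in
\[
q^\nu=\exp\Big(2\pi i\sum_{\sigma:F\to\R}\tr(\nu^\sigma z_\sigma)\Big),\qquad\nu\in L,
\]
where $L$ is the lattice dual to the symmetric matrices over $\frakb$. We let $q_1,\dots,q_\delta$ be the monomials attached to a basis of $L$.

Fix positive definite matrices $y=(y_\sigma)$ such that $\ell(\nu)=\sum_\sigma\tr(\nu^\sigma y_\sigma)$ is injective on $L$. For a ring $B$, let $B\{\!\{q\}\!\}$ be the ring of series $\sum b(\nu)q^\nu$ which have only finitely many non-zero terms in each half-space $\ell(\nu)\leq c$. A series whose leading coefficient is a unit is invertible. In particular, $B\{\!\{q\}\!\}$ is a field if $B$ is.

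\begin{Definition}
A \emph{meromorphic modular form of weight $k$ over $\Q$} is a quotient $f=h_1/h$ of holomorphic modular forms for $\Gamma$ with rational Fourier coefficients whose weights differ by $k$. Its \emph{expansion} $\sum a(\nu)q^\nu$ is the quotient of their expansions in $\Q\{\!\{q\}\!\}$.
\end{Definition}

This is the Fourier expansion of $f$ on $\operatorname{Im}z=ty$ for large $t$. Forms with algebraic coefficients are linear combinations of forms over $\Q$, so they are covered as well. We fix $f$ from now on. After multiplying $h_1$ and $h$ by a cusp form, we may assume that $h$ is cuspidal.

\subsection{The moduli scheme}
We collect the standard facts that we need. See \cite[Chapter~I]{Katz78} for $g=1$, \cite{FC} for $F=\Q$, and \cite{Hida,Lan} in general.

For a suitable integer $M$ there is a smooth scheme $Y$ over $\Z[1/M]$, with geometrically irreducible fibres of dimension $\delta$, such that $Y(\C)=\Gamma\backslash\HH_g^d$. It carries a universal polarized abelian scheme $A$ of relative dimension $dg$ with an action of $\calO_F$ and a level structure of type $\mu_N$. Let $\calH=H^1_\dR(A/Y)$, with its Gauss--Manin connection $\nabla$ and Hodge bundle $\Fil^1\calH$, and let $\omega=\det\Fil^1\calH$. Put $R=\Z[1/M]\{\!\{q\}\!\}$.

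\begin{enumerate}
\item[(F1)] The Kodaira--Spencer map identifies the tangent bundle of $Y$ with the bundle $\frakn$ of symmetric $\calO_F$-linear maps $\Fil^1\calH\to\calH/\Fil^1\calH$. Hence $\Omega^\delta_Y\cong\omega^{g+1}$.
\item[(F2)] Mumford's quotient of a split torus by the periods $q$ defines a point $\iota:\Spec R\to Y$. The map $\iota^*\Omega^1_Y\to\bigoplus_iR\,dq_i/q_i$ is an isomorphism. The invariant volume form $\omega_0$ of the torus generates $\iota^*\omega$, and the isomorphism in (F1) can be scaled so that $\omega_0^{g+1}$ corresponds to $\bigwedge_idq_i/q_i$. A holomorphic modular form of weight $j$ with rational coefficients is a section of $\omega^j$ over $Y_\Q$, and its pullback is its Fourier expansion times $\omega_0^j$.
\item[(F3)] Let $p\nmid M$. On the ordinary locus of the $p$-adic completion of $Y$, the quotient of $A$ by the connected part of $A[p]$ is classified by a lift $\phi$ of Frobenius, the \emph{canonical lift}. The isogeny $A\to\phi^*A$ lifts the relative Frobenius. Under $\iota$, the map $\phi$ becomes $q^\nu\mapsto q^{p\nu}$, and the isogeny is induced by the $p$-th power map of the torus.
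\end{enumerate}

Since $\omega$ is ample on the minimal compactification and $h$ is cuspidal, the locus $Y_h$ where $h\neq0$ is affine over $\Q$. We enlarge $M$ so that $Y_h$ is affine over $\Z[1/M]$ with non-empty fibres, $f$ is a section of $\omega^k$ over $Y_h$, and the expansion of $h$ is a unit of $R$.

We will make finitely many further constructions over $\Q$. Each time we enlarge $M$ so that they extend over $\Z[1/M]$. A prime is called \emph{large} if it does not divide the final value of $M$. We assume that $(\delta+1)!$ divides $M$.

\section{A projection onto modular forms}\label{sec:projection}

In this section we work over $\Q$.

\subsection{The coefficient system}
Let $\calH^j=\bigwedge^j(\calH^{\oplus m})$ be the relative de Rham cohomology of the fibre power $A^m\to Y$, which has relative dimension $w$. A geometric fibre of $\calH^w$ is a representation of $\prod_\sigma\Sp_{2g}$ whose weights have all coordinates in $[-m,m]$. The line $\Fil^w\calH^w=\omega^m$ is the weight space on which all coordinates equal $m$. So it generates an irreducible subrepresentation, and this is the eigenspace for the largest eigenvalue of the Casimir operator.

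We denote the resulting direct summand of $\calH^w$ by $\calV$. The projector onto $\calV$ is a polynomial in the Casimir operator, so it is horizontal and respects the Hodge filtration. The cup product restricts to a perfect horizontal pairing $\langle\cdot,\cdot\rangle$ on $\calV$, and
\begin{equation}\label{eq:perp}
(\Fil^j\calV)^\perp=\Fil^{w+1-j}\calV.
\end{equation}
We write $C^i=\Omega^i_Y\otimes\calV$ for the terms of the de Rham complex. By (F1), modular forms of weight $k$ are the sections of the subbundle
\[
\calM=\Omega^\delta_Y\otimes\Fil^w\calV\subset C^\delta.
\]
They are also the differential forms of top degree $n$ on $A^m$.

The connection induces $\calO_Y$-linear maps $\kappa:\Omega^i\otimes\gr^j\calV\to\Omega^{i+1}\otimes\gr^{j-1}\calV$.

\begin{Lemma}\label{lem:koszul}
In the complex
\[
\Omega^{\delta-2}\otimes\gr^{j+1}\calV\xrightarrow{\ \kappa\ }\Omega^{\delta-1}\otimes\gr^{j}\calV\xrightarrow{\ \kappa\ }\Omega^{\delta}\otimes\gr^{j-1}\calV,
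\]
the second map is surjective for $j\leq w$. The complex is exact in the middle for $w-m<j\leq w$.
\end{Lemma}

\begin{proof}
We check this in a geometric fibre. By (F1) we may identify $\Omega^{\delta-i}$ with $\bigwedge^i\frakn\otimes\Omega^\delta$, where $\frakn$ is the abelian nilradical opposite to the Siegel parabolic. Up to sign, $\kappa$ is then the Koszul differential for the action of $\frakn$.

Let $v$ span $\Fil^w\calV$. The representation $\calV$ is a quotient of the generalized Verma module $\Sym(\frakn)\otimes v$. By \cite[Theorem~21.4]{Humphreys}, the kernel is generated by the singular vectors $X_\sigma^{m+1}v$, where $X_\sigma\in\frakn$ is the root vector for the negative of the long simple root of the factor $\sigma$. Hence the kernel lies in degrees $\geq m+1$. So $\Sym^i\frakn\to\gr^{w-i}\calV$ is surjective for all $i\geq 0$ and bijective for $i\leq m$.

The first assertion follows. For $i=w-j<m$ our complex is the Koszul complex
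\[
{\textstyle\bigwedge^2}\frakn\otimes\Sym^{i-1}\frakn\to\frakn\otimes\Sym^i\frakn\to\Sym^{i+1}\frakn,
\]
which is exact in the middle.
\end{proof}

\subsection{The projection}
Since $Y_h$ is affine, we may split the Hodge filtration of $\calV$ over $Y_h$. Let $\rho$ be the resulting $\calO$-linear projector on $C^{\delta-1}$ with kernel $\Omega^{\delta-1}\otimes\Fil^{w-m+1}\calV$.

\begin{Proposition}\label{prop:projection}
There is a differential operator $t:C^\delta\to C^{\delta-1}$ on $Y_h$ such that $\pi=1-\nabla t$ is a projection of $C^\delta$ onto $\calM$ and
\begin{equation}\label{eq:pinabla}
\pi\nabla=\nabla(1-t\nabla)\rho\qquad\text{on }C^{\delta-1}.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:koszul} there is an $\calO$-linear map $\theta:C^\delta\to C^{\delta-1}$ which vanishes on $\calM$, and which for $j<w$ maps $\Omega^\delta\otimes\gr^j\calV$ to $\Omega^{\delta-1}\otimes\gr^{j+1}\calV$ as a right inverse of $\kappa$. Then $1-\nabla\theta$ is the identity on $\calM$, and for $j<w$ it maps $\Omega^\delta\otimes\Fil^j\calV$ into $\Omega^\delta\otimes\Fil^{j+1}\calV$. Hence
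\[
\pi=(1-\nabla\theta)^w=1-\nabla t,\qquad t=\theta\sum_{i=0}^{w-1}(1-\nabla\theta)^i,
\]
is a projection onto $\calM$. Since $\pi(1-\nabla\theta)=(1-\nabla\theta)\pi=\pi$, we have $\pi\nabla\theta=0$.

We show by descending induction on $j$ that $\pi\nabla$ vanishes on $\Omega^{\delta-1}\otimes\Fil^j\calV$ for $j>w-m$. This is trivial for $j=w+1$. Let $\alpha$ be a section with leading term $\alpha_j\in\Omega^{\delta-1}\otimes\gr^j\calV$. Then $\kappa$ kills $\alpha_j-\theta\kappa\alpha_j$, so by Lemma~\ref{lem:koszul} this difference equals $\kappa\gamma$ for some $\gamma\in\Omega^{\delta-2}\otimes\gr^{j+1}\calV$. Therefore
\[
\alpha-\theta\kappa\alpha_j-\nabla\gamma\in\Omega^{\delta-1}\otimes\Fil^{j+1}\calV.
\]
As $\pi\nabla\theta=0$ and $\nabla^2=0$, the induction hypothesis gives $\pi\nabla\alpha=0$.

Thus $\pi\nabla=\pi\nabla\rho=(1-\nabla t)\nabla\rho$, which is \eqref{eq:pinabla}.
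\end{proof}

\section{The trace of Frobenius}\label{sec:trace}

Let $p$ be large and let $S$ be a non-empty affine open subset of $Y_{h,\F_p}$. We write $\widehat S$ for the corresponding $p$-adic formal scheme and $B$ for its ring of functions. We give $C^i(\widehat S)[1/p]$ the $p$-adic norm $|\cdot|_S$ with unit ball $C^i(\widehat S)$.

\subsection{Arbitrary lifts}
Let $\phi:B\to B$ be any lift of Frobenius. It is finite and flat of degree $p^\delta$, and we denote its trace by $\Tr:B\to B$. The crystalline Frobenius is a horizontal $\phi$-semilinear endomorphism of $\calH(\widehat S)$. It commutes with $\calO_F$, multiplies the polarization pairing by $p$, and maps $\Fil^1\calH$ into $p\calH$. It therefore commutes with the Casimir operator and induces an endomorphism $\phi$ of the complex $C^\bullet(\widehat S)$ with
\begin{equation}\label{eq:divisible}
\phi(\Omega^i\otimes\Fil^j\calV)\subset p^{i+j}C^i,\qquad\langle\phi\alpha,\phi\beta\rangle=p^w\phi\langle\alpha,\beta\rangle.
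\end{equation}
Here we have combined the pairing on $\calV$ with the exterior product.

Let $\psi_0:\Omega^\delta(\widehat S)\to\Omega^\delta(\widehat S)$ be the trace map on top forms attached to the finite flat map $\phi$. It satisfies $\psi_0(b\,\phi\gamma)=\Tr(b)\gamma$ and $\psi_0(\phi(b)\gamma)=b\,\psi_0(\gamma)$. Since the pairing is perfect, we can define $\psi:C^i(\widehat S)\to C^i(\widehat S)$ by
\begin{equation}\label{eq:adjoint}
\langle\psi\alpha,\beta\rangle=\psi_0\langle\alpha,\phi\beta\rangle\qquad\text{for all }\beta\in C^{\delta-i}(\widehat S).
\end{equation}
Then
\begin{equation}\label{eq:trace}
\psi(b\,\phi\alpha)=p^w\Tr(b)\,\alpha,\qquad\text{and in particular}\qquad\psi\phi=p^n.
\end{equation}
Over the fraction field of $B$ the map $\phi$ is \'etale and the elements $b\,\phi\alpha$ span $C^i$. So \eqref{eq:trace} characterizes $\psi$. It also shows that $\psi$ commutes with $\nabla$, because the trace of an \'etale map commutes with the exterior derivative.

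\begin{Proposition}\label{prop:key}
Let $T=\pi\psi$, acting on $C^\delta(\widehat S)$. There is a $\Z_p$-linear endomorphism $T'$ of $C^{\delta-1}(\widehat S)$ such that
\[
T\nabla=p^{m+1}\nabla T'.
\]
\end{Proposition}

\begin{proof}
Let $\alpha\in C^{\delta-1}(\widehat S)$. By \eqref{eq:divisible} and \eqref{eq:adjoint}, $\langle\psi\alpha,\beta\rangle$ is divisible by $p^{m+1}$ for every section $\beta$ of $\Omega^1\otimes\Fil^m\calV$. By \eqref{eq:perp}, this bundle pairs perfectly with $C^{\delta-1}/\ker\rho$. Hence $\rho\psi\alpha$ is divisible by $p^{m+1}$. Now \eqref{eq:pinabla} gives
\[
T\nabla=\pi\nabla\psi=\nabla(1-t\nabla)\rho\psi,
\]
so we can take $T'=(1-t\nabla)\,p^{-m-1}\rho\psi$.
\end{proof}

\subsection{The canonical lift}
The $p$-adic completion $\widehat R$ of $R$ is a discrete valuation ring with residue field $\F_p\{\!\{q\}\!\}$, and $q_1,\dots,q_\delta$ is a $p$-basis of this field. By the isomorphism of differentials in (F2), $\iota$ sends the closed point of $\Spec\widehat R$ to a point of transcendence degree $\delta$, that is, to the generic point of $Y_{\F_p}$. We obtain a map $\iota^*:B\to\widehat R$ which is injective modulo $p$. So every $u\in\calM(\widehat S)[1/p]$ has an expansion $\sum b(\nu)q^\nu$, and
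\begin{equation}\label{eq:norm}
|u|_S=\sup_\nu|b(\nu)|_p.
\end{equation}

From now on we take $S$ inside the ordinary locus, and so small that $\omega$ is trivial and $S$ has \'etale coordinates $x_1,\dots,x_\delta$.

\begin{Lemma}\label{lem:Up}
For the canonical lift, $\psi$ preserves $\calM(\widehat S)$. Its restriction $U_p$ acts on expansions by $\sum b(\nu)q^\nu\mapsto\sum b(p\nu)q^\nu$.
\end{Lemma}

\begin{proof}
By (F3), Frobenius is induced by an isogeny, so it preserves $\Fil^1\calV$. By \eqref{eq:perp} and \eqref{eq:adjoint}, $\psi$ preserves $\calM$.

The monomials in the $x_i$ with exponents less than $p$ form a basis of $B$ over $\phi(B)$. By (F2), the $x_i$ map to a $p$-basis of $\F_p\{\!\{q\}\!\}$, so the same monomials form a basis of $\widehat R$ over $\phi(\widehat R)$. Hence $\iota^*$ commutes with the traces. The monomials $q^\nu$ for $\nu\in L/pL$ form another basis of $\widehat R$, which shows that
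\[
\Tr\Big(\sum b(\nu)q^\nu\Big)=p^\delta\sum b(p\nu)q^\nu.
\]
By (F2) and (F3), the generator $\gamma=\omega_0^k$ of $\iota^*\calM$ satisfies $\phi\gamma=p^n\gamma$. Thus \eqref{eq:trace} gives $\psi(b\gamma)=p^{w-n}\Tr(b)\gamma=p^{-\delta}\Tr(b)\gamma$.
\end{proof}

Since $\pi$ is the identity on $\calM$, we have $T=U_p$ on $\calM(\widehat S)$. Proposition~\ref{prop:key} therefore gives the following.

\begin{Corollary}\label{cor:exact}
If $\alpha\in C^{\delta-1}(\widehat S)$ and $\nabla\alpha\in\calM(\widehat S)$, then for all $s\geq0$ we have
\[
U_p^s\nabla\alpha=p^{(m+1)s}\nabla (T')^s\alpha.
\]
\end{Corollary}

\section{Frobenius on cohomology}\label{sec:cohomology}

For an open subset $Y'\subset Y_\Q$ we put $H(Y')=H^\delta_\dR(Y',\calV)$. We use the following comparison theorems. Let $W$ be a smooth variety over $\Q$, and let $p$ be a prime at which a smooth projective compactification with simple normal crossing boundary has good reduction. Then $H^*_\dR(W)\otimes\Q_p$ is the rigid cohomology of $W_{\F_p}$ \cite{BC}. It is also the rational log crystalline cohomology of the compactification, and the two Frobenius operators agree and are bijective \cite{Shiho}.

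We apply this to the restriction of $A^m$ to $Y'$. The $\calH^j$ are overconvergent $F$-isocrystals \cite{Berthelot,Etesse}. Multiplication by an integer $a$ on $A^m$ acts on $\calH^j$ by $a^j$, so $H^i(Y',\calH^j)$ is an eigenspace in the cohomology of $A^m|_{Y'}$. Hence for large $p$
\[
H(Y')\otimes\Q_p=H^\delta_\rig(Y'_{\F_p},\calV)
\]
is a Frobenius-stable subspace of $H^n_\dR(A^m|_{Y'})\otimes\Q_p$. On these spaces we define
\[
\Psi=p^n\phi^{-1},
\]
and \emph{slopes} always refer to $\Psi$.

Let $H(\widehat S)=C^\delta(\widehat S)/\nabla C^{\delta-1}(\widehat S)$. This is a crystalline cohomology group, so the action of $\phi$ on it does not depend on the lift. The restriction map
\begin{equation}\label{eq:restriction}
H(Y_h)\otimes\Q_p\longrightarrow H(\widehat S)[1/p]
\end{equation}
commutes with $\phi$. Since $\psi\phi=p^n$, it carries $\Psi$ to $\psi$ for every choice of lift.

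\subsection{Integral primitives}
The group $H(\widehat S)$ has $p$-torsion, so a relation in $H(Y_h)\otimes\Q_p$ gives at first only a primitive with a denominator. We now remove this denominator.

\begin{Proposition}\label{prop:integral}
Let $p$ be large. The characteristic polynomial of $\Psi$ on $H(Y_h)\otimes\Q_p$ lies in $\Z_p[X]$. If $P\in\Z_p[X]$ satisfies $P(\Psi)[f]=0$, then $P(U_p)f\in\nabla C^{\delta-1}(\widehat S)$.
\end{Proposition}

\begin{proof}
Let $W=A^m|_{Y_h}$, and choose a smooth projective compactification $\overline W$ over $\Q$ with simple normal crossing boundary $D$. After enlarging $M$, the pair $(\overline W,D)$ has good reduction over $\Z[1/M]$ and
\[
\Lambda=H^n\big(\overline W,\Omega^\bullet(\log D)\big)
\]
is a free $\Z[1/M]$-module. We have $\Lambda\otimes\Q=H^n_\dR(W_\Q)$, and de Rham cohomology commutes with localization of the base. So after enlarging $M$ again there is $x\in\Lambda$ whose image in $H^n_\dR(W/\Z[1/M])$ is the class of the top form $f$.

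Let $K$ be the $p$-adic completion of $\Omega^\bullet(\log D)$, and let $\eta K$ be the subcomplex with
\[
(\eta K)^i=\{\alpha\in p^iK^i:d\alpha\in p^{i+1}K^{i+1}\}.
\]
In the derived category of Zariski sheaves, Frobenius is the composite of an isomorphism $\widetilde\phi:K\to\eta K$ with the inclusion into $K$. On an open subset of $W$ with a lift $\Phi$ of Frobenius, $\widetilde\phi$ is given by $\Phi^*$. See \cite[Theorem~8.20]{BO}, and \cite[(2.24)--(2.25)]{HK} for the logarithmic case. Since $K$ lies in degrees $0,\dots,n$, multiplication by $p^n$ is a map of complexes $K\to\eta K$. Hence $\widetilde\phi^{-1}\circ p^n$ is an endomorphism of $K$. It acts on the lattice $\Lambda\otimes\Z_p$ as $\Psi$. This proves the first assertion. Moreover $P(\Psi)x=0$, because the lattice is torsion-free.

Now restrict to the formal scheme $\widehat W=A^m|_{\widehat S}$. By (F3) it carries a lift $\Phi$ of Frobenius over the canonical lift. Define $\psi_W$ on $\Omega^\bullet_{\widehat W}$ as in \eqref{eq:adjoint}, with trivial coefficients. This is a map of complexes with $\psi_W\Phi^*=p^n$. Since $\Phi^*$ is divisible by $p^{n-i}$ on $\Omega^{n-i}$, the map $\psi_W$ is divisible by $p^{n-i}$ on $\Omega^i$. So $p^{-n}\psi_W$ maps $\eta K$ to $K$. It is a left inverse of $\Phi^*$, hence equals $\widetilde\phi^{-1}$. It follows that $\widetilde\phi^{-1}\circ p^n$ restricts to $\psi_W$.

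The map $\Phi$ has degree $p^w$ on the fibres of $\widehat W\to\widehat S$. So on global top forms $\psi_W$ satisfies \eqref{eq:trace}, and therefore it agrees with $U_p$. We conclude that the class of $P(U_p)f$ in $H^n_\dR(\widehat W)$ is zero.

Finally, the edge map $H^\delta(\widehat S,\calH^w)\to H^n_\dR(\widehat W)$ of the Leray spectral sequence is injective. Indeed, the differentials into this term start in the rows $w+j$ with $1\leq j<\delta$. They commute with the action of multiplication by a primitive root $a$ modulo $p$, and $a^{w+j}-a^w$ is a unit because $p>\delta+1$. So they vanish. Thus $P(U_p)f$ has a primitive in $(\Omega^{\delta-1}\otimes\calH^w)(\widehat S)$, and we apply the projector onto $\calV$.
\end{proof}

\subsection{Classes of small slope}

\begin{Theorem}\label{thm:injective}
For large $p$, the map \eqref{eq:restriction} is injective on the part of slope $<m+1$.
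\end{Theorem}

\begin{proof}
Embed $Y_h$ as a closed subscheme of an affine space over $\Z_p$. For $b\geq1$ in $p^\Q$, let $X_b$ be the affinoid in the generic fibre on which all coordinates have absolute value at most $b$. Rigid cohomology is computed by the complex $C^{\bullet,\dagger}=\varinjlim_{b>1}C^\bullet(X_b)$.

Choose an overconvergent lift $\phi$ of Frobenius on $Y_h$. For $b>1$ close to $1$ it defines a finite flat map $X_b\to X_{b^p}$, and the Frobenius structure of $\calV$ converges on $X_b$. So \eqref{eq:adjoint} defines a continuous map $\psi:C^\delta(X_b)\to C^\delta(X_{b^p})$. Restriction from $X_{b^p}$ to $X_b$ is completely continuous, and the algebraic differential operator $\pi$ is continuous. Hence $T=\pi\psi$ is a completely continuous endomorphism of $E=C^\delta(X_b)$.

The map $E\to H(Y_h)\otimes\Q_p$ is surjective, because $Y_h$ is affine and $E$ contains the algebraic forms. It carries $T$ to $\Psi$, because $\pi=1-\nabla t$ acts trivially on cohomology.

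By Riesz theory \cite{Serre} there is a $T$-stable decomposition $E=E_1\oplus E_2$ as follows. The space $E_1$ is finite-dimensional, and all eigenvalues of $T$ on it have valuation $<m+1$. On $E_2$, the operator $Q(T)$ is invertible for every monic polynomial $Q$ whose roots all have valuation $<m+1$. In particular, the image of $E_2$ in cohomology has no slopes $<m+1$. So every class of slope $<m+1$ is represented by some $u\in E_1$.

Suppose that the class of $u$ lies in the kernel of \eqref{eq:restriction}. Then $u|_{\widehat S}=\nabla\alpha$ with $\alpha\in C^{\delta-1}(\widehat S)[1/p]$. We apply Proposition~\ref{prop:key} to the lift induced by $\phi$ on $\widehat S$ and get
\[
|T^su|_S\leq p^{-(m+1)s}|\alpha|_S\qquad\text{for all }s\geq0.
\]
The image of $E_1$ in $C^\delta(\widehat S)[1/p]$ is a finite-dimensional normed space on which every eigenvalue of $T$ has absolute value greater than $p^{-(m+1)}$. So the estimate forces $u|_{\widehat S}=0$. Since $Y_{h,\F_p}$ is irreducible, $C^{\delta,\dagger}$ injects into $C^\delta(\widehat S)[1/p]$. Hence $u$ vanishes in $C^{\delta,\dagger}$, and its class is zero.
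\end{proof}

\section{Congruences for the Fourier coefficients}\label{sec:congruences}

Recall that $f=\sum a(\nu)q^\nu$ is a meromorphic modular form over $\Q$ of weight $k\geq g+1$, and that $m+1=k-g$. By Lemma~\ref{lem:Up}, the number $a_P(p^s\nu)$ defined by \eqref{eq:aP} is the $\nu$-th coefficient of $U_p^sP(U_p)f$.

\begin{Theorem}\label{thm:main}
Let $p$ be large, and let $P\in\Z_p[X]$ satisfy $P(\Psi)[f]=0$ in $H(Y_h)\otimes\Q_p$. Then
\[
a_P(p^s\nu)\equiv0\pmod{p^{(k-g)s}}\qquad\text{for all }s\geq0\text{ and }\nu\in L.
\]
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:integral} we have $P(U_p)f=\nabla\alpha$ with $\alpha\in C^{\delta-1}(\widehat S)$. By Corollary~\ref{cor:exact}, the form $U_p^sP(U_p)f$ is divisible by $p^{(m+1)s}$. By \eqref{eq:norm}, so are its coefficients.
\end{proof}

\begin{Theorem}\label{thm:converse}
Let $p$ be large, let $P\in\Q_p[X]$, and let $0<r\leq k-g$. The following are equivalent.
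\begin{enumerate}
\item There is a constant $c$ with $v_p(a_P(p^s\nu))\geq rs-c$ for all $s\geq0$ and $\nu\in L$.
\item The class $P(\Psi)[f]$ lies in the part of $H(Y_h)\otimes\Q_p$ of slope $\geq r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may scale $P$ so that it lies in $\Z_p[X]$.

Assume (2), and let $Q=\sum_{i\leq e}Q_iX^i$ be the monic minimal polynomial of $\Psi$ on $P(\Psi)[f]$. Then $v_p(Q_i)\geq r(e-i)$. Fix $\nu$ and put $b_s=a_P(p^s\nu)\in\Z_p$. Theorem~\ref{thm:main} for the polynomial $QP$ gives
\[
b_{s+e}\equiv-\sum_{i<e}Q_i\,b_{s+i}\pmod{p^{(k-g)s}}.
\]
The bound $v_p(b_s)\geq r(s-e)$ is trivial for $s<e$, and it follows for all $s$ by induction. This proves (1).

Now assume (1), and suppose that (2) fails. We extend scalars to a finite extension of $\Q_p$. Then there is a polynomial $P_1$ such that $x=P_1(\Psi)P(\Psi)[f]$ is a non-zero eigenvector of $\Psi$ whose eigenvalue $\lambda$ satisfies $v_p(\lambda)<r$. The restriction of $x$ to $\widehat S$ is represented by $u=P_1(U_p)P(U_p)f$. By (1) and \eqref{eq:norm} we have $|U_p^su|_S=O(p^{-rs})$, so $\lambda^{-s}U_p^su\to0$.

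Since $\Psi x=\lambda x$, we can write $U_pu-\lambda u=\nabla\alpha$. A telescoping sum and Corollary~\ref{cor:exact} give
\[
\lambda^{-s}U_p^su-u=\sum_{j<s}\lambda^{-j-1}U_p^j\nabla\alpha=\nabla\sum_{j<s}\lambda^{-j-1}p^{(m+1)j}(T')^j\alpha.
\]
As $v_p(\lambda)<m+1$, the last sum converges for $s\to\infty$. Hence $u$ is exact, and $x$ lies in the kernel of \eqref{eq:restriction}. This contradicts Theorem~\ref{thm:injective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Here $g=1$, $d=2$, $\frakb=\calO_F$, and $n=2k-2$. Let $Z\subset Y_\Q$ be the polar divisor of $f$. Distinct $\SL_2(\calO_F)$-translates of the diagonal are disjoint, and the stabilizer of the diagonal is $\SL_2(\Z)$, see \cite[Chapters~V and~VI]{vdG}. So $Z$ is a smooth curve, finite \'etale over the moduli stack of elliptic curves, and $A|_Z=E\otimes\calO_F$ for the universal elliptic curve $E$. In particular $A^m|_Z\cong E^{2k-4}$.

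For large $p$ the Gysin sequence
\[
H(Y)\longrightarrow H(Y\setminus Z)\xrightarrow{\ \Res\ }H^1_\dR(Z,\calV)(-1)
\]
is compatible with Frobenius after tensoring with $\Q_p$. Indeed, it is a direct summand of the Gysin sequence for $A^m$, to which \cite{Chiarellotto} applies. So $\Res$ carries $\Psi$ to the operator $\Psi_Z=p^{2k-3}\phi^{-1}$ on $H^1_\dR(Z,\calV)\otimes\Q_p$.

By assumption, $\Res[f]$ is a non-zero multiple of the class $[G]$ of the top form on $E^{2k-4}$ attached to $G$. This class spans $\Fil^{2k-3}$ of the two-dimensional de Rham realization of $G$. By \cite[Theorem~1.2.4]{Scholl90}, the characteristic polynomial of $\phi$ on this realization is
\[
R_p(X)=X^2-c(p)X+p^{2k-3}.
\]
The same is then true of $\Psi_Z$. Hence $R_p(\Psi)[f]$ has residue zero. So it comes from $H(Y)\otimes\Q_p$ and is killed by $Q_p(\Psi)$. The polynomial $Q_p$ is $p$-integral by the lattice argument in the proof of Proposition~\ref{prop:integral}, applied to $Y$. We restrict to $Y_h$ and apply Theorem~\ref{thm:main} to get the first assertion.

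For the second, let $\lambda$ be a root of $R_p$ of least valuation, so that $v_p(\lambda)\leq k-\frac32$. We claim that $\lambda$ is a root of the minimal polynomial of $\Psi_Z$ on $[G]$. This is clear unless $[G]$ is an eigenvector. In that case its $\phi$-eigenvalue has valuation at least $2k-3$, by weak admissibility of the filtered $\phi$-module of $G$. Its $\Psi_Z$-eigenvalue is then the unit root of $R_p$, which is $\lambda$.

Now suppose that $P$ satisfies \eqref{eq:ASD}. By Theorem~\ref{thm:converse}, the class $P(\Psi)[f]\in H(Y_h)\otimes\Q_p$ has slopes $\geq k-1$. We take its residue along the open subset $Z'\subset Z$ which avoids the other components of the divisor of $h$. Since $H^1_\dR(Z,\calV)$ injects into $H^1_\dR(Z',\calV)$, the class $P(\Psi_Z)[G]$ also has slopes $\geq k-1$. Hence $P(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $\frakb=\calO_F$, so that $L=\mathfrak{d}^{-1}$. Let $(\overline W,D)$ be as in the proof of Proposition~\ref{prop:integral}. Let $D^{(i)}$ be the disjoint union of the $i$-fold intersections of components of $D$, with $D^{(0)}=\overline W$, and put
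\[
P_p(X)=\prod_{i=0}^n\det\big(X-\phi\mid H^{n-i}_\rig(D^{(i)}_{\F_p})\big).
\]
For large $p$ the degree of $P_p$ does not depend on $p$. Each $D^{(i)}$ is smooth and projective, so by \cite{KM} the polynomial $P_p$ has integer coefficients and its roots are Weil numbers.

By the Gysin sequences, $H^n_\rig(W_{\F_p})$ has a Frobenius-stable filtration whose $i$-th graded piece is a subquotient of $H^{n-i}_\rig(D^{(i)}_{\F_p})(-i)$. There $\Psi$ acts as $p^{n-i}\phi^{-1}$. Since $D^{(i)}$ has dimension $n-i$, Poincar\'e duality shows that this operator has the same characteristic polynomial as $\phi$. Hence $P_p(\Psi)[f]=0$, and Theorem~\ref{thm:main} gives \eqref{eq:ASD}. The same argument applies for every $g$ and every level, with the modulus $p^{(k-g)s}$.
\end{proof}

\end{document}
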